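# Local limit theorems for the Bernoulli model of the Dickman distribution: a correction and elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n:=\sum_{k\le n}kZ_k$, where the $Z_k$ are independent Bernoulli variables of mean $1/k$, and let $\varrho$ be the Dickman function. La Bretèche and Tenenbaum stated that
$$v_n:=\sum_{m\ge0}\Big|\mathbb P(T_n=m)-\frac{e^{-\gamma}}n\varrho\Big(\frac mn\Big)\Big|$$
is asymptotic to $2(\log n)/(\pi^2n)$. This statement is false. By a short computation with power series, we prove that $v_n=C/n+O((\log n)/n^2)$ with an explicit constant $C>2$. We also give a short proof of their effective almost sure local limit theorem, with a smaller remainder, and show that one of its clauses requires a stronger hypothesis.

**2020 Mathematics Subject Classification:** primary 60F15; secondary 11N25, 60C05.

## 1. Introduction and statement of results

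The Dickman function $\varrho$ equals $1$ on $[0,1]$, is continuous on $[0,\infty[$, and satisfies $u\varrho'(u)=-\varrho(u-1)$ for $u>1$. We set $\varrho(u):=0$ for $u<0$ and $\varrho'(u):=0$ for $u\le1$. We need only the classical facts [12; ch. III.5]
$$u\varrho(u)=\int_{u-1}^u\varrho(v)\,dv,\qquad 0<\varrho(u)\le\frac1{\Gamma(u+1)}\qquad(u\ge0).\tag{1.1}$$
They imply that $\varrho$ is non-increasing and Lipschitz on $[0,\infty[$, and that $\varrho'$ is continuous and piecewise $C^1$ on $]1,\infty[$, with $\varrho',\varrho''\ll e^{-u}$. The probability density $\varrho_0:=e^{-\gamma}\varrho$, where $\gamma$ is Euler's constant, defines the Dickman distribution. For its role in the study of friable integers and of random combinatorial structures, see [12] and [1].

Let $Z_1,Z_2,\dots$ be independent, with values in $\{0,1\}$ and $\mathbb P(Z_k=1)=1/k$, and put $T_n:=\sum_{k\le n}kZ_k$. Hwang & Tsai [9] used the weak convergence of $T_n/n$ to the Dickman distribution in their analysis of Quickselect. Giuliano, Szewczak & Weber [7] proved that
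$$v_n:=\sum_{m\ge0}\Big|\mathbb P(T_n=m)-\frac1n\varrho_0\Big(\frac mn\Big)\Big|$$
tends to $0$. Write $\log_k$ for the $k$-th iterate of the logarithm. The main theorem of La Bretèche & Tenenbaum [4; th. 1.1] asserts that
$$v_n=\frac{2\log n}{\pi^2n}\Big\{1+O\Big(\frac1{\log_2n}\Big)\Big\}.\tag{1.2}$$

**Formula (1.2) is false, so it cannot be reproved as stated.** We prove the correct asymptotic formula instead, with a smaller relative error. Define $a_m$, $b_m$ and $h$ by
$$\sum_{m\ge0}a_mz^m:=z\prod_{k\ge2}\Big(1+\frac{z^k}{k-1}\Big),\qquad b_m:=e^\gamma a_m-1,$$
$$h(u):=\Big(\frac{1-u}2-\log2\Big)\varrho'(u)-\int_1^2\frac{\varrho(u-v)}{v^2}\,dv.$$
Note that $h$ vanishes on $[0,1]$.

**Theorem 1.1.** *We have $b_m\ll1/(m+1)^2$ and, for $n\ge2$,*
$$\sum_{m\ge0}\Big|\mathbb P(T_n=m)-\frac{e^{-\gamma}}n\Big\{\varrho\Big(\frac mn\Big)+b_m+\frac1nh\Big(\frac mn\Big)\Big\}\Big|\ll\frac{\log n}{n^2}.\tag{1.3}$$
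*Consequently,*
$$v_n=\frac Cn\Big\{1+O\Big(\frac{\log n}n\Big)\Big\},\qquad C:=e^{-\gamma}\Big\{\sum_{m\ge0}|b_m|+\int_1^\infty|h(u)|\,du\Big\}.\tag{1.4}$$

Since $(a_0,a_1,a_2,a_3)=(0,1,0,1)$, we have $C>2$. The Kolmogorov distance from $T_n/n$ to its limit also has order $1/n$, as shown by Bhattacharjee & Schulte [3].

The main term of (1.2) comes from a sign error. In the derivation of formula (2.13) of [4] (numbering of the arXiv version), the integral $i\int_{-\pi}^\pi e^{-i\tau m}G(\tau)\,d\tau$ is integrated by parts, with $G(\pi)-G(-\pi)=-2/\pi$. The boundary term is
$$\frac{(-1)^{m+1}}m\{G(\pi)-G(-\pi)\}=\frac{2(-1)^m}{\pi m},$$
but it is recorded with the opposite sign. The two terms of modulus $1/(\pi^2mn)$ in formulae (2.11) and (2.13) of [4] therefore cancel instead of adding up. We know of no published correction.

Our proof uses no Fourier inversion, oscillatory integral or large deviation bound. We write the generating function of $T_n$ as a product of three absolutely convergent series, expand each, and multiply. The use of a convolution algebra for Poisson approximation goes back to Le Cam [10]. Greene & Knuth [8; §4.1.6] and Flajolet et al. [5] extract an exponential factor from $\prod(1+z^k/k)$ in the same way as we do. One of our factors counts permutations without long cycles. Its Dickman approximation is well studied (see [11]), and Ford [6] bounds its coefficients between two values of $\varrho$. We prove directly the second-order form that we need.

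We turn to the almost sure theorem. Fix $u>0$, and let $\{m_n\}_{n\ge1}$ be a non-decreasing sequence of integers with $m_n=un+O(\varepsilon_nn)$, where $0\le\varepsilon_n\to0$. Put
$$L_N:=|\{n\le N:T_n=m_n\}|,\qquad\vartheta_m:=|\{n:m_n=m\}|,\qquad\eta_N:=\frac1{\log N}\sum_{n\le N}\frac{\varepsilon_n}n.$$
For strictly increasing sequences, it is proved in [7] that $L_N\sim\varrho_0(u)\log N$ almost surely. Under the hypothesis $\vartheta_m\ll(\log m)^\alpha$, $0\le\alpha<1$, Theorem 1.2 of [4] supplies the remainder $O(\eta_N\log N+(\log N)^{(2+\alpha)/3+o(1)})$. It also asserts that $\vartheta_m=o(\log m)$ suffices for the almost sure asymptotic formula. We sharpen the first assertion and disprove the second.

**Theorem 1.2.** (i) *If $\vartheta_m\ll(\log m)^\alpha$ for $m\ge2$, with $0\le\alpha<1$, then, for any $c>3/2$, almost surely*
$$L_N=\varrho_0(u)\log N+O\big(\eta_N\log N+(\log N)^{(1+\alpha)/2}(\log_2N)^c\big).$$

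(ii) *If $\vartheta_m=o(\log m)$, then $L_N/\log N\to\varrho_0(u)$ in probability. The convergence is almost sure if $\vartheta_m\ll(\log m)/(\log_2m)^c$ for some $c>1$ and all large $m$.*

(iii) *For each $u>0$, there is a sequence $\{m_n\}$ as above, with $\vartheta_m\ll(\log m)/\log_3m$ for large $m$, such that almost surely $L_N/\log N$ does not tend to $\varrho_0(u)$.*

Part (i) with $\alpha=0$ covers all strictly increasing sequences, as well as $m_n=\lfloor un\rfloor$. Like [4] and [7], we estimate a variance. Only an upper bound for the covariances is needed, and we obtain it by size-biasing, the device used for local limit theorems by Arratia, Barbour & Tavaré [1] and by Barbour & Nietlispach [2].

## 2. Proof of Theorem 1.1

For a power series $f=\sum f_mz^m$, put $\|f\|:=\sum|f_m|$, so that $\|fg\|\le\|f\|\,\|g\|$. In an identity between series, $O(x)$ stands for a series of norm $\ll x$. Let $n\ge2$. If $g$ is integrable and of bounded variation on $[0,\infty[$, write
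$$[g]:=\frac1n\sum_{m\ge0}g\Big(\frac mn\Big)z^m.$$
Bounded variation (of $\varrho'$, in the last formula) gives
$$\|[g]\|=\int_0^\infty|g|+O\Big(\frac1n\Big),\qquad(1-z)[g]=O\Big(\frac1n\Big),\qquad(1-z)\,n[\varrho]=1+[\varrho']+O\Big(\frac1n\Big).\tag{2.1}$$

Our starting point is the identity
$$n\,\mathbb E(z^{T_n})=z\prod_{2\le k\le n}\Big(1+\frac{z^k}{k-1}\Big)=B\,\Psi_n\,e^{-\Lambda_n},\tag{2.2}$$
where
$$\Psi_n:=\exp\sum_{k\le n}\frac{z^k}k,\qquad\Lambda_n:=\sum_{k>n}\Big\{\log\Big(1+\frac{z^k}{k-1}\Big)-\frac{z^k}k\Big\},\qquad B:=z(1+z^2)\,e^{\Lambda_2-z-z^2/2}.$$

**The series $\Lambda_n$.** Expand the logarithms and collect the coefficient of $z^j$, $j>n$. The linear terms give $1/j^2+O(1/j^3)$. The quadratic terms give $-2/j^2+O(1/j^3)$ if $j$ is even and exceeds $2n$, and nothing otherwise. A term of order $r\ge3$ occurs only if $j=rk$ with $k\ge3$, and it is then at most $(k-1)^{-r}\ll2^{-r}r^3/j^3$ in modulus. Hence
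$$\Lambda_n=\sum_{n<j\le2n}\frac{z^j}{j^2}-\sum_{j>2n}\frac{(-z)^j}{j^2}+\sum_{j>n}\lambda_{n,j}z^j,\qquad\lambda_{n,j}\ll\frac1{j^3}.\tag{2.3}$$
In particular $\|\Lambda_n\|\ll1/n$. Pairing consecutive terms of the alternating sum, we get
$$\Lambda_n=\sum_{n<j\le2n}\frac{z^j}{j^2}+(1-z)\,O\Big(\frac1n\Big)+O\Big(\frac1{n^2}\Big).\tag{2.4}$$

**The factor $B$.** We claim that
$$e^\gamma B=1+(1-z)\beta,\qquad\beta=\sum_{m\ge0}b_mz^m,\qquad b_m\ll\frac1{(m+1)^2},\qquad\beta(1)=-\log2.\tag{2.5}$$
Let $\mathcal B$ be the Banach space of series with $\|f\|_*:=\sup_m(m+1)^2|f_m|<\infty$. We have $\|fg\|_*\ll\|f\|_*\|g\|_*$, because one of the indices in $f_jg_{m-j}$ is at least $m/2$.

Take $f:=\Lambda_2-z-z^2/2$. By (2.3), the sums $R_m:=-\sum_{j>m}f_j$ are $\ll1/(m+1)^2$. Thus $f=f(1)+(1-z)R$ with $R\in\mathcal B$, and
$$e^{f-f(1)}=1+(1-z)\sum_{r\ge1}\frac{(1-z)^{r-1}R^r}{r!}\in1+(1-z)\mathcal B.$$
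Multiplying by the polynomial $z(1+z^2)$, we obtain $B=B(1)\{1+(1-z)\beta\}$ for some $\beta\in\mathcal B$.

At $z=1$, formula (2.2) reads $n=B(1)e^\gamma n\{1+o(1)\}$, so $B(1)=e^{-\gamma}$. For $|z|<1$, letting $n\to\infty$ in (2.2) gives $B=(1-z)\sum a_mz^m$. Hence the coefficients of $\beta$ are the $b_m$. Logarithmic differentiation of the same product yields, for $0<z<1$,
$$\frac{zB'(z)}{B(z)}=\sum_{k\ge1}\frac{z^k(1-z^k)}{k-1+z^k}=\log(1+z)+\sum_{k\ge1}\frac{z^k(1-z^k)^2}{k(k-1+z^k)}.$$
The last series tends to $0$ as $z\to1$, by dominated convergence. So $\beta(1)=-\lim_{z\to1-}e^\gamma B'(z)=-\log2$, and (2.5) is proved.

**The factor $\Psi_n$.** We claim that
$$\Psi_n=n[\varrho]+\tfrac12[(1-u)\varrho'(u)]+O(1/n).\tag{2.6}$$
Since $z\Psi_n'=(z+\dots+z^n)\Psi_n$, the coefficients $\psi(m)$ of $\Psi_n$ satisfy
$$\psi(m)=1\quad(0\le m\le n),\qquad m\psi(m)=\sum_{1\le k\le n}\psi(m-k)\quad(m>n).$$
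Put $\varphi(t):=\varrho\big(t/(n+\frac12)\big)$ and $\sigma(m):=\varphi(m+\frac12)$. Then $\sigma(m)=1$ for $0\le m\le n$. For $m>n$, formula (1.1) gives $(m+\frac12)\sigma(m)=\int_{m-n}^{m+1/2}\varphi$, that is,
$$m\sigma(m)=\sum_{1\le k\le n}\{\sigma(m-k)+\delta_{m-k}\}+\delta_m^*,$$
with
$$\delta_j:=\int_j^{j+1}\{\varphi(t)-\sigma(j)\}\,dt,\qquad\delta_m^*:=\int_m^{m+1/2}\{\varphi(t)-\sigma(m)\}\,dt.$$
As $\varphi$ is monotone, $\sum|\delta^*_m|\le1$. As $\delta_j$ is the error in the midpoint rule, $|\delta_j|$ is at most the variation of $\varphi'$ on $]j,j+1[$, whence $\sum|\delta_j|\ll1/n$.

The difference $d:=\psi-\sigma$ is summable and vanishes on $[0,n]$. Subtract the two recurrences, divide by $m$, and sum the absolute values over $m>n$. We get
$$\sum_{m>n}|d(m)|\le\sum_{j>n}|d(j)|\sum_{1\le k\le n}\frac1{j+k}+O\Big(\frac1n\Big)\le(\log2)\sum_{j>n}|d(j)|+O\Big(\frac1n\Big).$$
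Since $\log2<1$, it follows that $\sum|d(m)|\ll1/n$. Finally, for $u:=m/n>1$, Taylor's formula gives
$$\sigma(m)=\varrho\Big(u+\frac{1-u}{2n+1}\Big)=\varrho(u)+\frac{1-u}{2n}\varrho'(u)+O\Big(\frac{u^2e^{-u/2}}{n^2}\Big).$$
These remainders sum to $O(1/n)$, which proves (2.6).

**The product.** By (2.1) and (2.6), we have $\|\Psi_n\|\ll n$ and $\|(1-z)\Psi_n\|\ll1$. Hence (2.4) and (2.6) give
$$\Lambda_n\Psi_n=n[\varrho]\sum_{n<j\le2n}\frac{z^j}{j^2}+O\Big(\frac1n\Big)=[I]+O\Big(\frac1n\Big),\qquad I(u):=\int_1^2\frac{\varrho(u-v)}{v^2}\,dv.$$
For the second equality, note that $v\mapsto\varrho(u-v)/v^2$ has variation $\ll e^{-u}$ on $[1,2]$, so that
$$\sum_{n<j\le2n}\frac1{j^2}\varrho\Big(\frac{m-j}n\Big)=\frac1nI\Big(\frac mn\Big)+O\Big(\frac{e^{-m/n}}{n^2}\Big).$$
Since $e^{-\Lambda_n}=1-\Lambda_n+O(1/n^2)$, we obtain
$$\Psi_ne^{-\Lambda_n}=n[\varrho]+[g]+O(1/n),\qquad g(u):=\tfrac12(1-u)\varrho'(u)-I(u).$$
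The function $g$ is integrable and of bounded variation. Multiplying by $1+(1-z)\beta$ and using (2.1), (2.2) and (2.5), we find
$$e^\gamma n\,\mathbb E(z^{T_n})=n[\varrho]+[g]+\beta+\beta\,[\varrho']+O(1/n).$$
By (2.1) again, $\|(1-z^j)[\varrho']\|\ll\min(1,j/n)$, and so
$$\big\|\{\beta-\beta(1)\}[\varrho']\big\|\ll\sum_{j\ge1}\frac{\min(1,j/n)}{j^2}\ll\frac{\log n}n.$$
As $g+\beta(1)\varrho'=h$, we arrive at
$$e^\gamma n\,\mathbb E(z^{T_n})=n[\varrho]+\beta+[h]+O\Big(\frac{\log n}n\Big),$$
which is (1.3).

The series $[h]$ has no term of degree $\le n$, and $\sum_{m>n}|b_m|\ll1/n$. Therefore $\|\beta+[h]\|=\|\beta\|+\|[h]\|+O(1/n)$, and (1.4) follows from (2.1). ∎

## 3. Proof of Theorem 1.2

Altering finitely many terms, we may assume $m_n\ge1$, so that $m_n\asymp n$. Theorem 1.1 yields
$$p_n:=\mathbb P(T_n=m_n)=\frac1n\varrho_0\Big(\frac{m_n}n\Big)+O\Big(\frac{\log2n}{n^2}\Big)\ll\frac1n,\tag{3.1}$$
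and, uniformly for real $a<b$,
$$\mathbb P(a\le T_n<b)=\int_{a/n}^{b/n}\varrho_0(v)\,dv+O\Big(\frac1n\Big).\tag{3.2}$$
Since $\varrho$ is Lipschitz, (3.1) implies
$$\mathbb E(L_N)=\varrho_0(u)\log N+O(\eta_N\log N+1).\tag{3.3}$$

**The variance.** Let $1\le\nu<n$, and suppose that $x:=m_n-m_\nu\ge1$. Put $W:=T_n-T_\nu$. We claim that, for some constant $A$,
$$\mathbb P(W=x)-p_n\le\frac An\Big(\frac1\nu+\sqrt{\frac\nu n}\Big).\tag{3.4}$$
Switching $Z_k$ from $1$ to $0$ multiplies the probability of a configuration by $k-1$. Hence
$$\begin{aligned}x\,\mathbb P(W=x)&=\sum_{\nu<k\le n}k\,\mathbb P(Z_k=1,\,W=x)=\sum_{\nu<k\le n}\frac k{k-1}\,\mathbb P(Z_k=0,\,W=x-k)\\&\le\Big(1+\frac1\nu\Big)\mathbb P(x-n\le W<x).\end{aligned}\tag{3.5}$$
Fix $\delta>0$ such that $m_\nu\le m_n/2$ whenever $\nu\le\delta n$.

Suppose first that $\nu>\delta n$. A non-zero value of $W$ exceeds $\nu$, so (3.5) gives $\mathbb P(W=x)\le2/\nu\ll1/n$. This implies (3.4).

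Suppose next that $\nu\le\delta n$. Since $\mathbb E(T_\nu)=\nu$, we have $T_\nu\le\sqrt{\nu n}$ outside an event of probability at most $\sqrt{\nu/n}$. By (3.2) and (1.1), it follows that
$$\begin{aligned}\mathbb P(x-n\le W<x)&\le\mathbb P\big(m_n-n-m_\nu\le T_n<m_n+\sqrt{\nu n}\big)+\sqrt{\nu/n}\\&=\frac{m_n}n\varrho_0\Big(\frac{m_n}n\Big)+O\big(\sqrt{\nu/n}\big).\end{aligned}$$
Inserting this and $1/x=\{1+O(\nu/n)\}/m_n$ into (3.5), and comparing with (3.1), we obtain (3.4).

The covariance of the events $\{T_\nu=m_\nu\}$ and $\{T_n=m_n\}$ equals $p_\nu\{\mathbb P(W=x)-p_n\}$. By (3.1) and (3.4), for each $n$, the sum of these covariances over any set of $\nu<n$ with $m_\nu\ne m_n$ is at most $O(1/n)$. There remain at most $\vartheta_{m_n}$ indices $\nu\le n$ with $m_\nu=m_n$, and each contributes at most $p_n$. Thus
$$\mathbb V(L_N-L_M)\ll\sum_{M<n\le N}\frac{\vartheta_{m_n}}n\qquad(0\le M<N).\tag{3.6}$$

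**Proof of (i).** We use the dyadic device of Rademacher and Menshov. Put $\Delta_j:=L_{2^j}-\mathbb E(L_{2^j})$, so that $\Delta_0=0$, and let $J:=2^r$, $r\ge1$. By (3.6),
$$\mathbb E\{(\Delta_j-\Delta_i)^2\}\ll(j-i)J^\alpha\qquad(0\le i<j\le J).$$
The sum of $(\Delta_j-\Delta_i)^2$ over all dyadic subintervals $]i,j]$ of $]0,J]$ therefore has expectation $\ll rJ^{1+\alpha}$. Each interval $]0,j]$ with $j\le J$ is a disjoint union of at most $r+1$ of them, so Cauchy's inequality gives
$$\mathbb E\Big(\max_{j\le J}\Delta_j^2\Big)\ll r^2J^{1+\alpha}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely $\Delta_j\ll j^{(1+\alpha)/2}(\log 2j)^c$ for $c>3/2$. Since $L_N$ is non-decreasing and $\mathbb E(L_{2^{j+1}}-L_{2^j})\ll1$, part (i) follows from (3.3).

**Proof of (ii).** If $\vartheta_m=o(\log m)$, then (3.6) gives $\mathbb V(L_N)=o((\log N)^2)$. With (3.3), this proves convergence in probability.

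Under the stronger hypothesis, fix $q>1$ and put $N_k:=\lceil\exp q^k\rceil$. Then $\mathbb V(L_{N_k})/(\log N_k)^2\ll k^{-c}$, so the convergence is almost sure along $\{N_k\}$. We conclude by monotonicity, letting $q\to1$ through a sequence.

**Proof of (iii).** Put $\ell(m):=\lceil3(\log m)/\log_3m\rceil$. Choose an integer $\mu_0$ such that, for $m\ge\mu_0$, the function $\ell$ is non-decreasing and $2<\ell(m)\le m$. Define $\mu_{i+1}:=\mu_i+\ell(\mu_i)$ and $\mathcal M:=\{\mu_i:i\ge0\}$. Let $m_n$ be the least element of $\mathcal M$ which is $\ge un$. Then $m_n=un+O(\log2n)$, and $\vartheta_m\ll\ell(m)$ for large $m$.

Let $K_1<K_2<\cdots$ be the indices $k$ with $Z_k=1$. Put $S_j:=T_{K_j}$ and $\mathcal F_j:=\sigma(K_1,\dots,K_j)$. Kolmogorov's strong law gives $\sum_{k\le n}Z_k\sim\log n$, hence $\log K_j\sim j$, almost surely. Moreover,
$$S_{j+1}=S_j+K_{j+1},\qquad\mathbb P(K_{j+1}=k\mid\mathcal F_j)=\frac{K_j}{k(k-1)}\quad(k>K_j).$$
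These probabilities decrease with $k$. For $j\ge\mu_0$, the values $k>K_j$ with $S_j+k\in\mathcal M$ are at least $\ell(K_j)$ apart. The first of them has probability at most $1/K_j$. Each later one has probability at most the average over the $\ell(K_j)$ consecutive integers ending at it, and these blocks are disjoint. Therefore
$$\mathbb P(S_{j+1}\in\mathcal M\mid\mathcal F_j)\le\frac1{K_j}+\frac1{\ell(K_j)}\le\frac2{\ell(K_j)}.$$

For $J=2^r\ge\mu_0$, let $E_r\in\mathcal F_{2J}$ be the event that $S_j\notin\mathcal M$ for all $J<j\le2J$. Almost surely $\ell(K_J)\sim3J/\log r$, so
$$\mathbb P(E_r\mid\mathcal F_J)\ge\Big(1-\frac2{\ell(K_J)}\Big)^J=r^{-2/3+o(1)}.$$
Lévy's form of the Borel–Cantelli lemma [13; §12.15] states that, for an adapted sequence of events, infinitely many occur almost surely on the set where the sum of their conditional probabilities given the past diverges. Hence, almost surely, infinitely many $E_r$ occur.

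On $E_r$, we have $T_n\notin\mathcal M$ for $K_{J+1}\le n\le K_{2J}$, so $L_{K_{J+1}}=L_{K_{2J}}$. But $\log K_{2J}\sim2\log K_{J+1}$. Thus $L_N/\log N$ cannot tend to a finite positive limit. ∎

## References

[1] R. Arratia, A.D. Barbour & S. Tavaré, *Logarithmic combinatorial structures: a probabilistic approach*, European Mathematical Society, Zürich, 2003.

[2] A.D. Barbour & B. Nietlispach, Approximation by the Dickman distribution and quasi-logarithmic combinatorial structures, *Electron. J. Probab.* **16** (2011), paper no. 29.

[3] C. Bhattacharjee & M. Schulte, Dickman approximation of weighted random sums in the Kolmogorov distance, arXiv:2211.10171.

[4] R. de la Bretèche & G. Tenenbaum, On strong and almost sure local limit theorems for a probabilistic model of the Dickman distribution, *Lith. Math. J.* **61** (2021), no. 3, 301–311; arXiv:2012.00528.

[5] P. Flajolet, É. Fusy, X. Gourdon, D. Panario & N. Pouyanne, A hybrid of Darboux's method and singularity analysis in combinatorial asymptotics, *Electron. J. Combin.* **13** (2006); arXiv:math/0606370.

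[6] K. Ford, Cycle type of random permutations: a toolkit, arXiv:2104.12019.

[7] R. Giuliano, Z.S. Szewczak & M.J.G. Weber, Almost sure local limit theorem for the Dickman distribution, *Period. Math. Hungar.* **76** (2018), no. 2, 155–197.

[8] D.H. Greene & D.E. Knuth, *Mathematics for the analysis of algorithms*, 2nd ed., Birkhäuser, Boston, 1982.

[9] H.-K. Hwang & T.-H. Tsai, Quickselect and the Dickman function, *Combin. Probab. Comput.* **11** (2002), 353–371.

[10] L. Le Cam, An approximation theorem for the Poisson binomial distribution, *Pacific J. Math.* **10** (1960), 1181–1197.

[11] E. Manstavičius & R. Petuchovas, Local probabilities for random permutations without long cycles, arXiv:1501.00136.

[12] G. Tenenbaum, *Introduction to analytic and probabilistic number theory*, 3rd ed., Graduate Studies in Mathematics 163, Amer. Math. Soc., 2015.

[13] D. Williams, *Probability with martingales*, Cambridge University Press, 1991.
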